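\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\RP{\mathbb{RP}}
\def\aa{\mathbf a}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Prescribed Heat Trace Expansions on Conic Manifolds]
{On Prescribed Heat Trace Expansions and the Detection of Cone Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heat trace asymptotics, wave trace, conic singularities,
inverse spectral theory}

\begin{abstract}
We determine which series occur as the heat trace expansion of the Laplacian
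on a compact connected conic manifold of dimension at least seven:
\emph{every} series of the known form with positive leading coefficient does.
In each dimension $n\ge5$, a generic closed manifold has the same expansion
as a conic manifold whose cone points have any prescribed topology. This is
false in dimension four. We also construct, for $n\ge 5$, conic and smooth
manifolds whose wave traces coincide on a whole interval around $t=0$. Thus
the short time behavior of the heat and wave traces does not reveal the
presence of conic singularities.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The spectrum of the Laplacian $\Delta\ge0$ on a closed Riemannian manifold of
dimension $n$ determines the numbers $a_j$ in the expansion
\[ \Tr e^{-t\Delta}\sim_{t\to0^+}(4\pi t)^{-n/2}\sum_{j=0}^\infty a_j\,t^j. \]
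They are integrals of curvature invariants, and they are a main source of
geometric information about the spectrum. For instance, in dimensions five
and six they obey the inequality $25a_0a_2\ge12a_1^2$, which goes back to
M.~Berger \cite{Be68} and enters S.~Tanno's spectral characterization of
round spheres \cite{Ta73}.

Further terms appear if the manifold has isolated conic singularities. By the
work of J.~Cheeger \cite{Ch83} and of J.~Br\"uning and R.~Seeley \cite{BS87},
the expansion becomes
\begin{equation}\label{expansion}
 \Tr e^{-t\Delta}\sim_{t\to0^+}
 (4\pi t)^{-n/2}\sum_{j=0}^\infty a_j\,t^j
 +\!\!\sum_{\substack{k\ge0\\ n+k\text{ odd}}}\!\! b_k\,t^{k/2}
 +\!\!\sum_{\substack{k\ge0\\ n+k\text{ even}}}\!\! c_k\,t^{k/2}\log t.
\end{equation}
Such expansions were extended to general cone operators by J.~Gil \cite{Gi03}
and P.~Loya \cite{Lo03}, who also expressed the logarithmic coefficients by
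means of residue traces \cite{GL02}. These results tell us which terms may
occur. They do not tell us which series do occur, nor whether the series
shows that singularities are present.

The second question was posed by A.~Suleymanova \cite{Su17a,Su17b}. She proved
that in dimension four $c_0$ vanishes only if every link is a spherical space
form. In dimensions six and eight she found non-flat cones with $c_0=0$, and
she left open whether other terms detect the singularity in higher
dimensions. For surfaces, higher coefficients were computed by D.~Schueth
\cite{Sc25}. The corresponding question for orbifolds is studied in
\cite{DGGW08}. The purpose of this paper is to answer both questions in high
dimensions.

We show in Theorem~\ref{thm:range} that for $n\ge7$ every series
\eqref{expansion} with $a_0>0$ is the heat trace expansion of a connected
conic manifold. So there is no relation at all among the coefficients. For
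$n=6$ the same holds as soon as Berger's inequality is strict, and for $n=5$
if in addition $a_1>0$. In particular, for $n\ge7$ every closed manifold, the
round sphere and the flat torus included, has the same expansion as a conic
manifold with a single cone point. The link may be any connected manifold
that bounds, and the curvature is unbounded at the cone point.

For $n\ge5$ we can also prescribe the global topology. Given a closed manifold
$M$ with a generic metric, and any compact connected manifold $W$ with
boundary, there is a conic metric on $M\#W$ with the same expansion as $M$, see
Theorem~\ref{thm:generic}. By Suleymanova's result this fails for $n=4$.

One might hope that cone points are still detected by terms beyond all orders
in $t$. In Theorem~\ref{thm:wave} we construct, for every $n\ge5$, connected
conic manifolds $X$ and closed manifolds $M$ with
\[ \Tr\cos t\sqrt{\Delta_X}=\Tr\cos t\sqrt{\Delta_M}\quad\text{for } |t|<T, \]
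for some $T>0$. Their heat traces then differ by $O(e^{-c/t})$. We do not
claim that $X$ and $M$ are isospectral, and we do not decide whether such a
pair can be.

The proofs rely on a variational formula near the cone points, given in
Section~\ref{Variation}, and on the fact, proved in Section~\ref{Links}, that
Cheeger's invariant of a link takes every real value. In
Section~\ref{Prescribing} the coefficients are adjusted one at a time. The
passage from expansions to exact identities is made in Section~\ref{Wave} by
reduction to a one-dimensional inverse problem, and the main theorems are
proved in Section~\ref{Main}. Two of our tools have well-known predecessors.
The leading terms of the heat invariants were used by M.~van den Berg,
P.~Gilkey and K.~Kirsten \cite{BGK11} to make the $a_j$ of a smooth manifold
grow arbitrarily fast. Lemma~\ref{lem:1d} is a local variant of
Gelfand--Levitan theory \cite{GeLe51}, stated for the difference of the
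Neumann and Dirichlet traces, cf.\ \cite{GS96}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conic metrics and conformal variations}\label{Variation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Henceforth $n\ge5$, $d=n-1$ and $\rho=(n-2)/2$. We let $m$ be the largest
integer with $2m<n$.

\begin{definition}
Let $X$ be a compact $n$-manifold with boundary. A metric $g$ on its interior
is \emph{conic} if on some collar $[0,x_0)_x\times\partial X$ it has the form
$g=dx^2+x^2h(x)$, where $h(x)$ is a family of metrics, smooth up to $x=0$. It
is \emph{exact} if $h(x)$ is constant near $x=0$. Each component of
$\partial X$ represents a \emph{cone point}. With the metric $h=h(0)$ it is
called the \emph{link} of that point.
\end{definition}

We extend $x$ to a positive function on the interior, and we denote by $C$ the
model cone $\bigl((0,\infty)\times\partial X,\,dx^2+x^2h\bigr)$. By
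\cite[Th.~1.2]{MW04}, a metric $dx^2+x^2\tilde h$ is conic whenever $\tilde h$
is a smooth symmetric tensor on $X$ that restricts to a metric on
$\partial X$. If $w=xw_1(y)+O(x^2)$ is smooth on $X$, then $e^{2w}g$ has this
form with respect to $x+\frac12x^2w_1$. Thus $e^{2w}g$ is conic, with the same
links as $g$. We always use the Friedrichs extension of $\Delta$, and we put
$Z_g(t)=\Tr e^{-t\Delta}$.

Let $(L,h)$ be a closed manifold of dimension $d$. Set
$\Theta_h(t)=e^{-\rho^2t}Z_h(t)$, let $\mathcal M_h(s)$ be the meromorphic
continuation of $\int_0^\infty t^{s-1}\Theta_h(t)\,dt$, and define
\begin{equation}\label{sigma}
 \sigma(h)=\frac1{4\sqrt\pi}\times
 \begin{cases} \mathcal M_h(-\tfrac12) & \text{if $n$ is odd,}\\[2pt]
 -\Res_{s=-1/2}\mathcal M_h(s) & \text{if $n$ is even.}\end{cases}
\end{equation}
If $\zeta(s)=\Tr(\Delta_h+\rho^2)^{-s}$, this is $-\frac12\zeta(-\frac12)$ or
$\frac12\Res_{s=-1/2}\zeta(s)$, respectively. We write $\sigma_k(g)$ for $b_k$
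if $n+k$ is odd and for $c_k$ if $n+k$ is even. The following theorem is
proved in \cite[Th.~4.4]{Ch83} and \cite[Sec.~7]{BS87}. The formula for
$\sigma_0$ is written out in \cite[Th.~1.1]{Su17a}.

\begin{theorem}\label{thm:CBS}
For every conic metric, $Z_g$ has an expansion of the form \eqref{expansion},
and $\sigma_0(g)$ is the sum of $\sigma(h)$ over the links. If $g$ is exact,
then $\sigma_k(g)=0$ for all $k\ge1$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection*{The variation of the coefficients}
Let $p_t$ be the heat kernel and let $u_j$ be the local heat invariants, so
that $p_t(z,z)\sim(4\pi t)^{-n/2}\sum u_j(z)t^j$ in the interior. Define
\[ q_t(z)=(-2t\partial_t+\rho\,t\Delta)\big[p_t(z,z)\big],\qquad
   E_j=(n-2j)u_j+\rho\,\Delta u_{j-1}, \]
with $u_{-1}=0$. Then $q_t\sim(4\pi t)^{-n/2}\sum E_jt^j$. A superscript $C$
refers to the model cone. By homogeneity,
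\[ E_j^C=x^{-2j}e_j(y),\qquad E_j=x^{-2j}\big(e_j(y)+O(x)\big), \]
where $e_j\in C^\infty(\partial X)$ is a local invariant of $h$.

\begin{lemma}\label{lem:kernel}
Let $g$ be conic and $0<t\le1$. Then
\begin{enumerate}
\item $|q_t|\le c\,t^{-n/2}(1+t/x^2)$,
\item $\big|q_t-(4\pi t)^{-n/2}\sum_{j<J}E_jt^j\big|\le c_J\,t^{J-n/2}x^{-2J}$
 if $t\le x^2$,
\item $t^{n/2}q_t(\sqrt t\,x,y)\to q^C_1(x,y)$ as $t\to0$, for $(x,y)\in C$.
\end{enumerate}
The bounds are uniform for the metrics $e^{2\tau w}g$, $0\le\tau\le1$, if
$w\in C^\infty(X)$ vanishes on $\partial X$. Moreover,
$a_j=\int_Xu_j\,dv$ for $j\le m$.
\end{lemma}
\begin{proof}
We can cover $X$ by finitely many sets that are bi-Lipschitz to bounded convex
sets in $\R^n$. So the Sobolev inequality holds, and
$p_t(z,z')\le c\,t^{-n/2}$. At distance $x$ from the cone points the geometry
is bounded on the scale $x$. Interior parabolic estimates on the scale
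$\min(x,\sqrt t)$ therefore give (1). The usual local expansion, rescaled by
$x$ and localized by finite propagation speed \cite{CGT82}, gives (2) and its
analogue for $p_t(z,z)$. Integrating that analogue over $x\ge\sqrt t$, and the
upper bound over $x\le \sqrt t$, we get the formula for $a_j$.

For (3), observe that the dilated metrics $t^{-1}g$ converge smoothly on
compact subsets of $C$. Their heat kernels are locally bounded with all
derivatives. Any limit $P$ of a subsequence has mass at most $1$. It dominates
the Dirichlet heat kernel of each relatively compact domain in $C$, so
$P\ge p^C$. The tip has capacity zero, hence $p^C$ has mass $1$ and $P=p^C$.
\end{proof}

The next proposition is a conic version of the conformal variation formula of
T.~Branson and B.~\O rsted \cite{BO86}.

\begin{proposition}\label{prop:variation}
Let $w\in C^\infty(X)$ with $w=x^k\varphi(y)+O(x^{k+1})$, $k\ge1$, and put
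$g_\tau=e^{2\tau w}g$. Then $\sigma_l(g_1)=\sigma_l(g)$ for $l<k$, and
\begin{equation}\label{deltaa}
 a_j(g_1)-a_j(g)=\int_0^1\!\!\int_X w\,E_j(g_\tau)\,dv_{g_\tau}\,d\tau
 \quad\text{for } 2j<n+k.
\end{equation}
If $n+k=2J$ is even, then
\begin{equation}\label{deltac}
 c_k(g_1)-c_k(g)=-\tfrac12(4\pi)^{-n/2}\int_{\partial X}\varphi\,e_J\,dv_h.
\end{equation}
If $n+k$ is odd, then
\begin{equation}\label{deltab}
 b_k(g_1)-b_k(g)=\int_C x^k\varphi\,
 \Big(q_1^C-(4\pi)^{-n/2}\!\!\sum_{2j<n+k}\!\!E_j^C\Big)\,dv.
\end{equation}
In particular, if $w$ vanishes to infinite order at $\partial X$, or if $X$ is
closed, then no $\sigma_k$ changes and \eqref{deltaa} holds for all $j$.
\end{proposition}
\begin{proof}
The Dirichlet forms of the $g_\tau$ have a common domain and depend
analytically on $\tau$. Along a branch of eigenvalues $\lambda$, with real
normalized eigenfunctions $\psi$,
\[ \dot\lambda=\int w\big((n-2)|\nabla\psi|^2-n\lambda\psi^2\big)dv
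  =-\int w\big(2\lambda\psi^2+\rho\,\Delta(\psi^2)\big)dv, \]
since $|\nabla\psi|^2=\lambda\psi^2-\frac12\Delta(\psi^2)$ pointwise. Summing
over the spectrum, we obtain
\[ \partial_\tau Z_{g_\tau}(t)=\int_Xw\,q_t\,dv
  =(4\pi t)^{-n/2}\!\!\sum_{2j<n+k}\!\!t^j\int_Xw\,E_j\,dv+R(t), \]
where the last equation defines $R(t)$, and all objects refer to $g_\tau$.

Let $n+k$ be odd. The complement of the collar contributes $O(t^{(k+1)/2})$ to
$R(t)$. In the collar replace $x$ by $\sqrt t\,x$. By Lemma~\ref{lem:kernel},
the integrand of $t^{-k/2}R(t)$ is bounded by $c\min(1,x^{-2})\,dx\,dv_h$ and
converges pointwise. Hence $t^{-k/2}R(t)$ tends to the right side of
\eqref{deltab}.

Let $n+k=2J$. The region $x\le\sqrt t$ contributes $O(t^{k/2})$. On the region
$x\ge\sqrt t$ we use one more term in Lemma~\ref{lem:kernel}(2) and find
\begin{align*}
 R(t)&=(4\pi)^{-n/2}t^{k/2}\int_{x\ge\sqrt t}wE_J\,dv+O(t^{k/2})\\
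 &=-\tfrac12(4\pi)^{-n/2}t^{k/2}\log t\int_{\partial X}\varphi e_J\,dv_h
  +O(t^{k/2}).
\end{align*}
In both cases the leading term is independent of $\tau$, since the $g_\tau$
have the same model cone. Now integrate in $\tau$ and compare with
\eqref{expansion}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection*{The leading part of $E_j$}
Let $S$ be the scalar curvature and let $j\ge1$. By \cite{BGO90},
\[ u_j=(-1)^{j-1}\frac{j\cdot j!}{(2j+1)!}\,\Delta^{j-1}S+\cdots, \]
where the omitted terms are at least quadratic in the curvature and involve at
most $2j-2$ derivatives of the metric. With omitted terms of the same kind, it
follows that
\begin{equation}\label{leading}
\begin{gathered}
 E_j=\kappa_j\,\Delta^{j-1}S+\cdots,\\
 \kappa_j=\frac{(-1)^j\,j!}{(2j+1)!}\Big((n-2)(2j^2-2j-1)+2j(j-1)\Big)\ne0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:generic}
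\begin{enumerate}
\item Given $J$ and a nonempty open subset $U$ of a closed manifold, the
metrics for which $E_0,\dots,E_J$ are linearly independent on $U$ form an open
dense set in the $C^\infty$ topology.
\item There is a metric $h_*$ on a closed ball $B_*\subset\R^d$ with
$e_j(0)\ne0$ for all $j\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $w$ vanishes at $p$ together with its derivatives of order less
than $2j$. Passing to $e^{2w}g$ does not change $E_i(p)$ for $i<j$. By
\eqref{leading} it adds $2(n-1)\kappa_j\Delta^jw(p)$ to $E_j(p)$. Choose
distinct points $p_0,\dots,p_J\in U$, and note that $E_0=n$. Small changes of
this kind near $p_1,p_2,\dots$ make the matrices $(E_i(p_l))_{i,l\le j}$
invertible one after another. This proves density in (1), and openness is
clear.

On the cone we have $S=x^{-2}(S_h-d(d-1))$. So the same change applied to $h$
adds $2(d-1)\kappa_j\Delta_h^jw(p)$ to $e_j(p)$ and fixes $e_i(p)$ for $i<j$.
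We choose the Taylor series of $w$ at $0$ inductively and apply Borel's lemma.
\end{proof}

We call a link \emph{nondegenerate} if no $e_j$ vanishes identically on it.
Since $x^{2j}E_j\to e_j$, the functions $E_0,E_1,\dots$ are then linearly
independent on every neighborhood of the cone point. If the metric is exact,
they are also independent on every shell $(x_1,x_2)\times L$ close to it. As
$e_1\not\equiv0$, the scalar curvature is unbounded at such a cone point.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The contribution of a link}\label{Links}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For a locally homogeneous manifold, the formal series $f(t)=\sum u_jt^j$ has
constant coefficients, and it is multiplicative under products. It is $1$ for
a flat torus $T^k$. For constant curvature $K$ in dimensions $3$, $4$ and $5$
it is, respectively,
\begin{equation}\label{spaceforms}
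 e^{Kt},\qquad 1+2Kt+\tfrac{29}{15}K^2t^2+\cdots,\qquad
 e^{4Kt}\big(1-\tfrac23Kt\big).
\end{equation}
The first and the last follow by Poisson summation from the spectra of $S^3$
and $S^5$. The middle one follows from
\begin{equation}\label{u2}
 u_1=\tfrac16S,\qquad
 360\,u_2=5S^2-2|\mathrm{Ric}|^2+2|\mathrm{Rm}|^2-12\Delta S.
\end{equation}

\begin{proposition}\label{prop:link}
Let $L$ be a closed connected manifold of dimension $d\ge4$, and let
$\beta\in\R$. Then $L$ has a nondegenerate metric $h$ with $\sigma(h)=\beta$.
\end{proposition}
\begin{proof}
Embed $B_*$ in $L$. The metrics that equal $h_*$ on $B_*$ are nondegenerate
and form a convex set, and $\sigma$ is continuous along segments. So it
suffices to show that $\sigma$ is unbounded above and below on this set.

Let $N$ be a closed Riemannian manifold of dimension $d-1$ that embeds
smoothly in $\R^d$. Any $S^k\times T^{d-1-k}$ will do, because rotating a
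hypersurface $N'$ of an open half-space about the boundary gives a
hypersurface $N'\times S^1$. Place $N$ in a chart of $L$ that misses $B_*$,
and choose a metric in our set that is a product near $N$. Stretching the
product part gives metrics $h_\ell$ that contain a neck $N\times[0,\ell]$.
Define $\sigma_N$ by \eqref{sigma}, with $\Theta_h$ replaced by
\[ \Theta_N(t)=(4\pi t)^{-1/2}e^{-\rho^2t}Z_N(t). \]
We claim that
\begin{equation}\label{neck}
 \sigma(h_\ell)=\ell\,\sigma_N+O(1)\quad\text{as }\ell\to\infty.
\end{equation}
The $h_\ell$ have uniformly bounded geometry. Consider a point of the neck at
distance $r\ge1$ from its ends. By finite propagation speed \cite{CGT82}, the
heat kernel on the diagonal at this point differs from that of $N\times\R$ by
at most $c\,e^{-r^2/8t}$, for all $t>0$. The remaining points fill a set of
fixed volume. Hence $\Theta_{h_\ell}-\ell\,\Theta_N$ has an expansion at $t=0$
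that is uniform in $\ell$, and it is $O(\sqrt t\,e^{-\rho^2t})$ for $t\ge1$,
uniformly in $\ell$. This proves \eqref{neck}. It remains to find $N$ with
$\sigma_N$ of either sign.

\smallskip\noindent
\underline{\it Case 1:}\quad $n$ is odd. Let first $N=\R^{d-1}/\Lambda$. Then
\[ \Theta_N(t)=\vol(N)(4\pi t)^{-d/2}e^{-\rho^2t}
   \sum_{\gamma\in\Lambda}e^{-|\gamma|^2/4t}. \]
The term $\gamma=0$ contributes a fixed number to $\sigma_N/\vol(N)$. The
other terms contribute convergent positive integrals, whose sum tends to
$+\infty$ as $\Lambda$ shrinks. So $\sigma_N>0$ for a small torus.

Next let $N=S^3\times(\R^{d-4}/\Lambda)$, where the sphere has curvature
$\rho^2$. The eigenvalues of the sphere are $\rho^2(l^2-1)$, $l\ge1$, with
multiplicity $l^2$. Up to a positive constant factor,
\[ \Theta_N(t)=t^{-(d-3)/2}\sum_{l\ge1}l^2e^{-\rho^2l^2t}\;
   \sum_{\gamma\in\Lambda}e^{-|\gamma|^2/4t}. \]
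The Mellin transform of the term $\gamma=0$ is
$\rho^{-2u}\Gamma(u)\zeta_R(2u-2)$, where $u=s-\frac{d-3}2$ and $\zeta_R$ is
Riemann's function. By the functional equation, its value at $s=-\frac12$ is
\[ -\tfrac d2\,\rho^{d-2}\,\pi^{-d-1/2}\,
   \Gamma\big(\tfrac{d+1}2\big)\,\zeta_R(d+1)<0. \]
The contribution of the other terms tends to $0$ as $\Lambda$ is dilated. So
$\sigma_N<0$ for a large torus. If $d=4$, there is no torus and no other term.

\smallskip\noindent
\underline{\it Case 2:}\quad $n=2\nu$ is even. For homogeneous $N$, the number
$-\sigma_N$ is a positive multiple of the coefficient of $t^\nu$ in
$e^{-\rho^2t}f(t)$. If $\nu$ is odd, take $N=S^3\times T^{d-4}$, where the
sphere has curvature $K$. By \eqref{spaceforms} the coefficient is
$(K-\rho^2)^\nu/\nu!$, which takes both signs. If $\nu$ is even, then $d\ge7$
and we take $N=S^5\times T^{d-6}$. The coefficient is
\[ \frac{\gamma^{\nu-1}}{\nu!}\Big(\gamma-\frac{2\nu K}3\Big),\qquad
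   \gamma=4K-\rho^2, \]
and it changes sign at $\gamma=0$.
\end{proof}

\begin{remark}
An explicit non-flat cone with $\sigma=0$ exists for $n=5$. Scale the
Fubini--Study metric on $\mathbb{CP}^2$ so that its eigenvalues are
$\frac94l(l+2)$, with multiplicity $(l+1)^3$, $l\ge0$. Then
$\sigma=-\frac34\zeta_R(-4)=0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Prescribing the coefficients}\label{Prescribing}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We treat separately the vector $\aa=(a_0,\dots,a_m)$, the $\sigma_k$ with
$k\ge1$, and the $a_j$ with $2j\ge n$. Small errors will always be removed
with the following lemma.

\begin{lemma}\label{lem:correct}
Suppose that $E_0,\dots,E_J$ are linearly independent on an open subset $U$ of
the interior. Then there is a compact set $K\subset U$ and, for all small
$\delta\in\R^{J+1}$, a smooth function $w_\delta$ supported in $K$, such that
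the factor $e^{2w_\delta}$ adds $\delta$ to $(a_0,\dots,a_J)$. We have
$w_\delta\to0$ in $C^\infty$ as $\delta\to0$. The same $w_\delta$ works after
any change of the metric or of the manifold away from $K$.
\end{lemma}
\begin{proof}
Choose $w_0,\dots,w_J\in C_c^\infty(U)$ with $\int w_iE_j\,dv=\delta_{ij}$. By
\eqref{deltaa}, the effect of $\sum s_iw_i$ on $(a_0,\dots,a_J)$ is a smooth
function of $s$ that depends only on the metric near the supports. Its
derivative at $s=0$ is the identity, so the inverse function theorem applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection*{The coefficients of negative powers}
The vector $\aa$ is additive under disjoint unions, and replacing $g$ by
$\eps^2g$ multiplies $a_j$ by $\eps^{n-2j}$. We form connected sums by
changing the metrics in balls of radius $\eps$, in such a way that the new
region has bounded geometry and bounded volume after rescaling by $\eps^{-1}$.
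Since $a_j=\int u_j\,dv$, this changes $a_j$ by $O(\eps^{n-2j})$ for $j\le m$.
Thus \emph{a thin neck changes $\aa$ arbitrarily little}.

Define open sets $\Omega_n\subset\R^{m+1}$ by
\begin{gather*}
 \Omega_n=\{a_0>0\}\quad\text{for } n\ge7,\\
 \Omega_6=\{a_0>0,\;25a_0a_2>12a_1^2\},\qquad
 \Omega_5=\{a_0>0,\;a_1>0,\;25a_0a_2>12a_1^2\}.
\end{gather*}

\begin{lemma}\label{lem:dense}
Every point of $\Omega_n$ is a limit of vectors $\aa(M)$ of closed connected
Riemannian $n$-manifolds.
\end{lemma}
\begin{proof}
Using thin necks, we may allow $M$ to be disconnected. The closure
$\mathcal C$ of the set of vectors $\aa(M)$ is then closed under addition. Let
$v_0,\dots,v_m$ be the standard basis. Flat tori show that
$\lambda v_0\in\mathcal C$ for $\lambda>0$.

Let $n\ge7$ and $1\le j\le m$. Then $a_j$ takes both signs. Indeed, it is
positive for $S^3\times T^{n-3}$. Write $H_K$ for a closed three-manifold of
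curvature $K<0$, and use unit spheres. By \eqref{spaceforms}, $a_j$ is
negative in the following cases:
\begin{alignat*}{3}
 &j\text{ odd}: &\quad& H_{-1}\times T^{n-3}, &\quad& f=e^{-t},\\
 &j=2: && S^4\times H_{-2}\times T^{n-7}, && f=1-\tfrac1{15}t^2+\cdots,\\
 &j\ge4\text{ even}: && S^5\times H_{-3}\times T^{n-8}, &&
   f=e^t(1-\tfrac23t).
\end{alignat*}
In the last case $n\ge9$, because $2j<n$.

We prove by downward induction on $j\ge1$ that $\R v_j\subset\mathcal C$.
Given $\lambda\ne0$, choose $M$ with $\lambda a_j(M)>0$. Take $Q$ copies of
$M$, scaled by the number $\eps$ with $Q\eps^{n-2j}a_j(M)=\lambda$. The
components of index $i<j$ tend to $0$ as $Q\to\infty$. Those of index $i>j$
can be cancelled by elements of $\mathcal C$, by the induction hypothesis.
Hence $\lambda v_j\in\mathcal C$, and the lemma follows for $n\ge7$.

For $n=5,6$ we have $m=2$, and the same argument gives
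$\lambda v_2\in\mathcal C$ for $\lambda>0$. By \eqref{spaceforms}, a closed
five-manifold of curvature $K$ and its products with circles have
\[ \aa=\vol\cdot\big(1,\tfrac{10}3K,\tfrac{16}3K^2\big), \]
so that $25a_0a_2=12a_1^2$. For $n=6$, both $K\in\R$ and the volume are
arbitrary. For $n=5$ and any $K>0$, disjoint unions of lens spaces give a
dense set of volumes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection*{The singular coefficients}
From now on, $\RP^{d}$ carries the metric of curvature one. The cone over it
is $\R^n/\{\pm1\}$.

\begin{proposition}\label{prop:jets}
Let $g$ be a conic metric with a nondegenerate link $L$ and with a link
$\RP^d$. Given real numbers $\beta_k$, $k\ge1$, there is a $w\in C^\infty(X)$
that vanishes on $\partial X$ and satisfies $\sigma_k(e^{2w}g)=\beta_k$ for
all $k\ge1$. We can arrange that $w$ is supported in an arbitrarily small
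collar and changes $\aa$ arbitrarily little.
\end{proposition}
\begin{proof}
We first show that a term $x^k\varphi(y)$ in $w$ can change $\sigma_k$ by any
amount. If $n+k=2J$, this follows from \eqref{deltac} with $\varphi$ a
multiple of $e_J$ on $L$ and zero elsewhere. If $n+k$ is odd, let $\varphi$ be
constant on $\RP^d$ and zero elsewhere. On this cone
$p_t(z,z)=(4\pi t)^{-n/2}(1+e^{-x^2/t})$, and so
\[ q_1^C=(4\pi)^{-n/2}\big(n+(n-1)(n-2x^2)e^{-x^2}\big). \]
Moreover, $E_0^C=n$ and $E_j^C=0$ for $j\ge1$. After an integration by parts,
\eqref{deltab} becomes
\[ -(4\pi)^{-n/2}(n-1)\,k\int_C\varphi\,x^ke^{-x^2}dv, \]
which is a nonzero multiple of the constant $\varphi$.

The term $x^k\varphi$ does not affect $\sigma_l$ for $l<k$. So we can choose
the Taylor coefficients of $w$ inductively and apply Borel's lemma. By
Proposition~\ref{prop:variation}, the $\sigma_k$ depend only on this Taylor
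series. Finally, replace $w$ by $\chi(x/\eps)w$, where $\chi$ is a cutoff
function equal to $1$ near $0$. The derivatives of $\chi(x/\eps)w$ with
respect to $x\partial_x$ and $\partial_y$ are bounded uniformly in $\eps$.
Thus \eqref{deltaa} shows that $a_j$ changes by $O(\eps^{n+1-2j})$ for
$j\le m$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection*{The remaining coefficients}

\begin{proposition}\label{prop:high}
Let $g$ be a conic metric with a nondegenerate link $L$, and let $\alpha_j$,
$j>m$, be real numbers. There is a $w\in C^\infty(X)$, supported in a given
collar of $L$ and vanishing to infinite order at $L$, such that
$a_j(e^{2w}g)=\alpha_j$ for $j>m$. The vector $\aa$ and all the $\sigma_k$ are
unchanged.
\end{proposition}
\begin{proof}
Put $\alpha_j=a_j(g)$ for $j\le m$, and $g_m=g$. We construct metrics
$g_J=e^{2w_J}g_{J-1}$, $J>m$, with $a_j(g_J)=\alpha_j$ for $j\le J$. Each
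$w_J$ will have compact support in the open collar. Let
\[ k=2J-n\ge0,\qquad A=\alpha_J-a_J(g_{J-1}). \]

Fix a set $K$ in the collar as in Lemma~\ref{lem:correct}, for the metric
$g_{J-1}$ and the functions $E_0,\dots,E_J$. Choose
$\varphi\in C_c^\infty((1,2)\times L)$ with $\int_C\varphi E_J^C\,dv=1$, and
let $\varphi_\eps(x,y)=\varphi(x/\eps,y)$. For small $\eps$ its support misses
$K$. Rescaling \eqref{deltaa} by $\eps$, we see that the factor
$e^{2\tau\varphi_\eps}$, $|\tau|\le1$, changes $a_j$ by
\[ \eps^{n-2j}\big(F_j(\tau)+O(\eps|\tau|)\big). \]
Here $F_j$ is the right side of \eqref{deltaa} on the model cone. It is smooth
in $\tau$, with $F_j(0)=0$ and $F_J'(0)=1$.

If $k>0$, take $\tau=A\eps^k$. Then $a_J$ changes by $A+O(\eps)$, and $a_j$
changes by $O(\eps^2)$ for $j<J$. Moreover, $\tau\varphi_\eps$ is $O(\eps)$ in
$C^{k-1}(X)$. If $k=0$, choose an integer $Q$ and a small $\tau$ with
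$QF_J(\tau)=A$, and use the function $\tau\sum_{i<Q}\varphi_{2^{-i}\eps}$. Its
summands have disjoint supports, so the same estimates for the $a_j$ hold. In
either case Lemma~\ref{lem:correct} removes the remaining errors when $\eps$
is small. For $k>0$ we can thus arrange that $\|w_J\|_{C^{k-1}(X)}\le2^{-J}$.

The series $w=\sum w_J$ converges in $C^\infty(X)$, and its sum vanishes to
infinite order at the boundary. So $w$ changes no $\sigma_k$. For fixed $j$,
formula \eqref{deltaa} gives
\[ |a_j(e^{2w}g)-a_j(g_J)|\le c_j\sup\Big|x^{-2j}\sum_{i>J}w_i\Big|
   \le c_j'\Big\|\sum_{i>J}w_i\Big\|_{C^{2j}(X)}, \]
and this tends to $0$ as $J\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of the wave trace near $t=0$}\label{Wave}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\Phi_g(t)=\Tr\cos t\sqrt\Delta$. This is an even tempered distribution,
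and
\begin{equation}\label{transmutation}
 Z_g(s)=(4\pi s)^{-1/2}\int_\R e^{-t^2/4s}\,\Phi_g(t)\,dt.
\end{equation}
The part of the integral outside any fixed neighborhood of $0$ is
$O(e^{-c/s})$.

\begin{lemma}\label{lem:flat}
Let $g$ be an exact conic metric and let $g'$ be a metric on a closed manifold
with the same heat trace expansion. Then, near $t=0$, the difference
$\Phi_g-\Phi_{g'}$ is a smooth even function that vanishes to infinite order
at $0$.
\end{lemma}
\begin{proof}
Let $D_j=|t|^{2j-n}/\Gamma(j-\frac{n-1}2)$, defined by analytic continuation
in $j$. It is homogeneous of degree $2j-n$. If $\psi$ is smooth with compact
support in the interior, the Hadamard parametrix \cite[Sec.~17.4]{Ho85} shows
that for small $|t|$,
\begin{equation}\label{hadamard}
 \Tr(\psi\cos t\sqrt\Delta)=\sum_{j\le m}\gamma_jD_j+r(|t|),
\end{equation}
with constants $\gamma_j$ and a function $r$ that is smooth on some $[0,T)$.

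Near the cone points we use a scaling argument, as Cheeger did for the heat
trace. Let $\chi(x)$ be supported in the exact part of the collar and equal to
$1$ near $0$. By finite propagation speed, $\Tr(\chi\cos t\sqrt\Delta)$ agrees
for small $|t|$ with $v(t)=\Tr(\chi\cos t\sqrt{\Delta_C})$. Replacing
$\chi(x)$ by $\chi(x/\lambda)$ turns $v(t)$ into $v(t/\lambda)$.
Differentiating at $\lambda=1$, we get
\[ t\,v'(t)=\Tr\big(x\chi'(x)\cos t\sqrt{\Delta_C}\big), \]
which has the form \eqref{hadamard}. The only even solutions of $tv'=0$ are
the constants. So $v$, and hence $\Phi_g$, has the form \eqref{hadamard} plus
a multiple of $\log|t|$.

The transform \eqref{transmutation} takes $D_j$ to a nonzero multiple of
$s^{j-n/2}$, and $\log|t|$ to $\frac12\log s$ plus a constant. It takes
$|t|^k$ to a positive multiple of $s^{k/2}$. Therefore the heat trace
expansion determines the $\gamma_j$, the coefficient of $\log|t|$, and the
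Taylor series of $r$.
\end{proof}

We next show how an arbitrary smooth error can be produced exactly. Let
$\iota$ be the reflection $z\mapsto-z$, on $\R$ or on $\R^n$. For an
$\iota$-invariant operator $H$ we denote by $\Tr(\iota\cos t\sqrt H)$ the
integral of the wave kernel over the points $(z,-z)$. For small $|t|$ it
depends only on the coefficients near the origin.

\begin{lemma}\label{lem:1d}
Let $\phi$ be a smooth even function with $\phi(0)=\frac12$. There is an even
real $V\in C_c^\infty(\R)$ such that $H=-\partial_z^2+V$ satisfies
$\Tr(\iota\cos t\sqrt H)=\phi(t)$ near $t=0$.
\end{lemma}
\begin{proof}
For an even $V\in C_c^\infty(\R)$, write $\phi_V(t)$ for the trace. Then
$\phi_0=\frac12$. For large $\mu$, let $G=(-\partial_z^2+\mu^2)^{-1}$. Its
kernel is $e^{-\mu|z-z'|}/2\mu$. Since $\iota$ commutes with $G$ and $V$, the
resolvent series gives
\[ \int_0^\infty e^{-\mu t}\big(\phi_V-\tfrac12\big)dt
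  =\mu\sum_{k\ge1}(-1)^k\Tr\iota(GV)^kG
  =\frac12\,\partial_\mu\sum_{k\ge1}\frac{(-1)^{k-1}}k\Tr\iota(GV)^k. \]
Let $\ell(z)=|z_1-z_2|+\dots+|z_{k-1}-z_k|+|z_k+z_1|$, and observe that
$\ell(z)\ge2\max|z_i|$. We have
\[ \Tr\iota(GV)^k=(2\mu)^{-k}\int_{\R^k}e^{-\mu\ell(z)}
   V(z_1)\cdots V(z_k)\,dz. \]
Inverting the Laplace transform, we obtain for $t>0$
\begin{equation}\label{series}
 \frac{1-2\phi_V(t)}t=\sum_{k\ge1}\frac{(-1)^{k-1}}{2^kk!}
 \int_{\ell(z)<t}\big(t-\ell(z)\big)^{k-1}V(z_1)\cdots V(z_k)\,dz.
\end{equation}

Both $(1-2\phi)/t$ and the right side of \eqref{series} vanish at $t=0$, so it
suffices to match their derivatives. The derivative of the term $k=1$ is
$\frac12V(t/2)$. In the other terms we differentiate and then substitute
$t=2s$ and $z=s\xi$. The equation $\phi_V=\phi$ becomes
\begin{equation}\label{fixedpoint}
 V(s)=V_0(s)+\sum_{k\ge2}s^{2k-2}\int V(s\xi_1)\cdots V(s\xi_k)\,d\omega_k(\xi).
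\end{equation}
Here $V_0$ is a smooth even function determined by $\phi$, and $\omega_k$ is a
signed measure on $[-1,1]^k$ of total variation at most $c^k/k!$.

For small $a$, the right side of \eqref{fixedpoint} is a contraction on the
even continuous functions on $[-a,a]$ with $\sup|V-V_0|\le1$. For the same
$a$ and every $l\ge1$, the $l$-th derivative of the sum is bounded by
$\frac12\sup|V^{(l)}|$ plus a constant depending on $\|V\|_{C^{l-1}}$. By
induction on $l$, the iterates starting from $V_0$ are bounded in every $C^l$.
So the fixed point is smooth. Any even extension in $C_c^\infty(\R)$ has the
required property, because for $t\le2a$ the right side of \eqref{series}
involves only $V|_{[-a,a]}$.
\end{proof}

\begin{proposition}\label{prop:orbifold}
Let $e(t)$ be a smooth even function with $e(0)=0$, and let $B\subset\R^n$ be
an open ball centered at $0$. There is a smooth $\iota$-invariant metric on
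$\R^n$, Euclidean outside a compact subset of $B$, such that
\[ \Tr(\iota\cos t\sqrt\Delta)=2^{-n}+e(t)\quad\text{near } t=0. \]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:1d} to $\phi=\frac12+2^{n-1}e$. Let $F$ be a positive
even smooth function, constant near infinity, with $F(0)=1$ and $F''=VF$ near
$0$. On $\R\times\R^{n-1}$ consider the metric
\[ dz_1^2+F(z_1)^{4/(n-1)}\,|dz'|^2. \]
Its wave kernel has the form $k_t(z_1,\tilde z_1,z'-\tilde z')$, and
\[ \int k_t(z_1,-z_1,2z')\,dz'=2^{1-n}\int k_t(z_1,-z_1,z')\,dz'. \]
The last integral is the wave kernel for functions independent of $z'$. On
these, $\Delta=-F^{-2}\partial_{z_1}F^2\partial_{z_1}$, and multiplication by
$F$ conjugates this operator to $-\partial_{z_1}^2+F''/F$. Hence the trace is
$2^{1-n}\phi(t)$ for small $|t|$. Finally, we patch the metric to the
Euclidean one with a radial cutoff function. This does not change the trace
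near $t=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heat trace expansions and cone points}\label{Main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section $W$ is an arbitrary compact connected $n$-manifold with
nonempty boundary, and $P=\RP^{d}\times[0,1]$. In all three theorems the links
that come from $\partial W$ are nondegenerate, so the curvature is unbounded
at each of the corresponding cone points.

\begin{theorem}\label{thm:range}
Let $n\ge5$. Every formal series of the form \eqref{expansion} with
$(a_0,\dots,a_m)\in\Omega_n$ is the heat trace expansion of a conic metric on
$W\#P\#M'$, for some closed connected manifold $M'$. In particular, for
$n\ge7$ the only condition is $a_0>0$. If the prescribed $b_k$ and $c_k$
vanish for $k\ge1$, then the summand $P$ can be omitted.
\end{theorem}
\begin{proof}
Let $\alpha\in\Omega_n$ be the prescribed value of $\aa$. By
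Proposition~\ref{prop:link} and Theorem~\ref{thm:CBS}, there is an exact conic
metric $g_1$ on $W\#P$ with the prescribed $\sigma_0$, with nondegenerate
links on $\partial W$, and with two links $\RP^d$. Scaling does not change the
links, so we may assume that $\aa(g_1)$ is so small that
$\alpha-\aa(g_1)\in\Omega_n$.

Apply Lemma~\ref{lem:correct}, with $J=m$, in a collar of a nondegenerate
link. It gives a compact set $K$ and an $\eta>0$ such that all errors in $\aa$
of size less than $3\eta$ can be removed by a change in $K$. By
Lemma~\ref{lem:dense} there is a closed connected $M'$ with
\[ |\aa(M')+\aa(g_1)-\alpha|<\eta. \]
Attach $M'$ by a neck that misses $K$ and changes $\aa$ by less than $\eta$.
Next use Proposition~\ref{prop:jets} to prescribe all $\sigma_k$, $k\ge1$, by
a conformal factor that is supported away from $K$ and changes $\aa$ by less
than $\eta$. Then remove the error in $\aa$. Finally,
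Proposition~\ref{prop:high} gives the $a_j$ with $j>m$ their prescribed
values.

If the $\sigma_k$ are to vanish for $k\ge1$, they already do for the exact
metric. Then Proposition~\ref{prop:jets} is not needed, and neither is $P$.
\end{proof}

\begin{corollary}
Let $M$ be any closed Riemannian manifold of dimension $n\ge7$, and let $L$ be
any closed connected $(n-1)$-manifold that bounds. There is a connected conic
manifold with exactly one cone point, whose link is diffeomorphic to $L$, such
that
\[ \Tr e^{-t\Delta}=\Tr e^{-t\Delta_M}+O(t^\infty)\quad\text{as } t\to0^+. \]
\end{corollary}

\begin{theorem}\label{thm:generic}
Let $M$ be a closed connected manifold of dimension $n\ge5$. For every metric
$g'$ in an open dense set of metrics on $M$, and every $W$, there is a conic
metric on $M\#W$ with the same heat trace expansion as $g'$. Outside a given
small ball in $M$, where $W$ is attached, it can be taken arbitrarily close to
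$g'$ in $C^\infty$.
\end{theorem}
\begin{proof}
We take the metrics for which $E_0,\dots,E_m$ are linearly independent, cf.\
Lemma~\ref{lem:generic}. By continuity, these functions remain independent on
the complement $U$ of any given point $p$. Let $K\subset U$ be as in
Lemma~\ref{lem:correct}.

Give $W$ an exact conic metric with nondegenerate links and $\sigma_0=0$.
Scale it by $\eps$ and attach it at $p$ by a thin neck. The result is an exact
conic metric on $M\#W$ for which all $\sigma_k$ vanish and
$\aa=\aa(g')+O(\eps)$. For small $\eps$ we remove this error by a small change
in $K$. Then we apply Proposition~\ref{prop:high} with $\alpha_j=a_j(g')$, in
a collar of $\partial W$.
\end{proof}

If $W$ is a ball, we get a singular metric on $M$ itself, with one cone point.
Other choices of $W$ give spaces that are not topological manifolds. Thus the
expansion detects neither the presence, nor the number, nor the topological
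type of the cone points.

\begin{remark}\label{rem:sharp}
Restrictions in low dimensions are necessary.

(1) For $n=5,6$, formula \eqref{u2} reads
\[ 360\,u_2=\tfrac{24}5S^2+2|\mathrm{Weyl}|^2
   +\tfrac{2(6-n)}{n-2}|\mathrm{Ric}_0|^2-12\Delta S, \]
where $\mathrm{Ric}_0$ is the trace-free Ricci tensor. The last term
integrates to zero also for conic metrics, since $|\nabla S|=O(x^{-3})$.
Hence $25a_0a_2\ge12a_1^2$ for every conic metric. So for $n=6$,
Theorem~\ref{thm:range} leaves out only the case of equality. For $n=5$ we
also do not determine the full range when $a_1\le0$.

(2) For $n=5$, equality forces constant curvature. Each link is then the unit
sphere, with $\sigma=0$, or $\RP^4$, with $\sigma=\frac1{64}$. So a
five-manifold of constant curvature does not share its expansion with a conic
manifold that has a true singularity. Therefore Theorem~\ref{thm:generic} does
not hold for all metrics $g'$.

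(3) For $n=4$, Theorem~\ref{thm:generic} is false whenever some component of
$\partial W$ is not a spherical space form, since then $c_0<0$ by
\cite{Su17b}. For $n=3$, detection by means of $b_0$ is a question about the
sign of $\sigma(h)$ on surfaces, which we do not address. It is related to the
conjecture on Casimir energies in \cite{FWW20}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection*{Equality of wave traces}
At the cost of two more cone points, and of choosing the metric on $M$ as
well, we can replace asymptotic equality by an exact identity.

\begin{theorem}\label{thm:wave}
Let $M$ be a closed connected manifold of dimension $n\ge5$. For every $W$
there are a metric $g'$ on $M$, a conic metric $g$ on $X=M\#W\#P$, and a $T>0$
such that
\[ \Tr\cos t\sqrt{\Delta_g}=\Tr\cos t\sqrt{\Delta_{g'}}\quad\text{on }(-T,T). \]
\end{theorem}
\begin{proof}
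We first construct an \emph{exact} conic metric with the same heat trace
expansion as a metric on $M$. Choose $g'$ to be Euclidean on one ball, and
such that $E_0,\dots,E_m$ are linearly independent on another. Repeat the
proof of Theorem~\ref{thm:generic} for $W\#P$, with two links $\RP^d$ and with
nondegenerate links on $\partial W$ chosen so that $\sigma_0=0$. Work away from
the Euclidean ball, and omit the last step. We get an exact conic metric $g$
on $X$ with $\sigma_0(g)=0$ and $\aa(g)=\aa(g')$. Both $X$ and $M$ contain
Euclidean balls.

Suppose that $a_j(g)=a_j(g')$ for $j<J$, where $k=2J-n\ge0$. Let
$0\ne\varphi\in C_c^\infty(\R^n)$. By \eqref{deltaa}, the factor
$e^{2\tau\varphi(z/\eps)}$ on a Euclidean ball changes $a_j$ by
$\eps^{n-2j}F_j(\tau)$, where $F_0(\tau)=O(\tau)$ and $F_j(\tau)=O(\tau^2)$
for $j\ge1$. By \eqref{leading},
\[ F_J(\tau)=q\tau^2+O(\tau^3),\qquad
   q=(n-1)\kappa_J\int\varphi\,\Delta^J\varphi\,dz\ne0. \]
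If $k>0$, put $\tau=A\eps^{k/2}$. As $\eps\to0$, the change in $a_J$ tends to
$qA^2$, the changes in the $a_j$ with $j<J$ tend to $0$, and the perturbation
tends to $0$ in $C^l$ for $l<k/2$. If $k=0$, we use finitely many disjoint
copies with a fixed small $\tau$. In both cases we can change $a_J$, up to
$o(1)$, by any amount that has the sign of $q$. Doing so in $X$ or in $M$,
according to the sign of $a_J(g)-a_J(g')$, we make the differences
$a_j(g)-a_j(g')$, $j\le J$, arbitrarily small. Lemma~\ref{lem:correct},
applied in a shell near a nondegenerate link of $X$, then makes them zero.

We do this for all $J>m$, each time with a new Euclidean ball and a new shell.
The shells are taken in a fixed compact part of the exact collar, and one
Euclidean ball of $M$ is left untouched. For $k>0$ we require the perturbation
to be less than $2^{-J}$ in $C^l$ for $l<k/2$. The metrics then converge
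smoothly and do not change near $\partial X$. The limits, again denoted by $g$
and $g'$, have the same heat trace expansion, and $g$ is exact.

By Lemma~\ref{lem:flat}, $e=\Phi_{g'}-\Phi_g$ is smooth and even near $0$, with
$e(0)=0$. Choose a Euclidean ball $B$ so small that $M$ contains a copy of
$B$, and the two cone points of $P$ have neighborhoods $B/\iota$. Put the
metric of Proposition~\ref{prop:orbifold} on $B\subset M$, and its quotient on
both copies of $B/\iota$. The new metric on $X$ is again conic, because the
metric on $B$ is smooth and is Euclidean at $0$ up to $O(|z|^2)$.

For small $|t|$, finite propagation speed allows us to compute the changes in
the wave traces on $\R^n$. Let $\delta(t)$ be the change in $\Phi_{g'}$. The
wave kernel of $\R^n/\iota$ is the sum of the kernels at $(z,\tilde z)$ and
$(z,-\tilde z)$, and it is integrated over half of $\R^n$. In the Euclidean
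case, $\Tr(\iota\cos t\sqrt\Delta)=2^{-n}$. So each of the two cone points
changes $\Phi_g$ by $\frac12\delta+\frac12e$. The new difference of the wave
traces is
\[ (\Phi_{g'}+\delta)-(\Phi_g+\delta+e)=0. \qedhere \]
\end{proof}

\begin{corollary}
Let $\lambda_i$ and $\lambda_i'$ be the eigenvalues of the metrics $g$ and $g'$
in Theorem~\ref{thm:wave}. Then
\[ \sum_i f\big(\sqrt{\lambda_i}\,\big)=\sum_i f\big(\sqrt{\lambda_i'}\,\big) \]
for every even Schwartz function $f$ whose Fourier transform is supported in
$(-T,T)$. Moreover, $Z_g(t)-Z_{g'}(t)=O(e^{-c/t})$ as $t\to0^+$, for some
$c>0$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BGK11} M.~van den Berg, P.~Gilkey, and K.~Kirsten, \emph{Growth of
heat trace and heat content asymptotic coefficients}, J. Funct. Anal.
\textbf{261} (2011), 2293--2322.

\bibitem{Be68} M.~Berger, \emph{Le spectre des vari\'et\'es riemanniennes},
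Rev. Roumaine Math. Pures Appl. \textbf{13} (1968), 915--931.

\bibitem{BGO90} T.~Branson, P.~Gilkey, and B.~\O rsted, \emph{Leading terms in
the heat invariants}, Proc. Amer. Math. Soc. \textbf{109} (1990), 437--450.

\bibitem{BO86} T.~Branson and B.~\O rsted, \emph{Conformal indices of
Riemannian manifolds}, Compositio Math. \textbf{60} (1986), 261--293.

\bibitem{BS87} J.~Br\"uning and R.~Seeley, \emph{The resolvent expansion for
second order regular singular operators}, J. Funct. Anal. \textbf{73} (1987),
369--429.

\bibitem{Ch83} J.~Cheeger, \emph{Spectral geometry of singular Riemannian
spaces}, J. Differential Geom. \textbf{18} (1983), 575--657.

\bibitem{CGT82} J.~Cheeger, M.~Gromov, and M.~Taylor, \emph{Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the
geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17}
(1982), 15--53.

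\bibitem{DGGW08} E.~Dryden, C.~Gordon, S.~Greenwald, and D.~Webb,
\emph{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math.
J. \textbf{56} (2008), 205--238.

\bibitem{FWW20} S.~Fischetti, L.~Wallis, and T.~Wiseman, \emph{Does the round
sphere maximize the free energy of $(2+1)$-dimensional QFTs?},
arXiv:2003.09428.

\bibitem{GeLe51} I.~M. Gelfand and B.~M. Levitan, \emph{On the determination of
a differential equation from its spectral function}, Izv. Akad. Nauk SSSR Ser.
Mat. \textbf{15} (1951), 309--360.

\bibitem{GS96} F.~Gesztesy and B.~Simon, \emph{The xi function}, Acta Math.
\textbf{176} (1996), 49--71.

\bibitem{Gi03} J.~B. Gil, \emph{Full asymptotic expansion of the heat trace for
non-self-adjoint elliptic cone operators}, Math. Nachr. \textbf{250} (2003),
25--57.

\bibitem{GL02} J.~B. Gil and P.~A. Loya, \emph{On the noncommutative residue
and the heat trace expansion on conic manifolds}, Manuscripta Math.
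\textbf{109} (2002), 309--327.

\bibitem{Ho85} L.~H\"ormander, \emph{The analysis of linear partial
differential operators III}, Springer, Berlin, 1985.

\bibitem{Lo03} P.~Loya, \emph{Asymptotic properties of the heat kernel on conic
manifolds}, Israel J. Math. \textbf{136} (2003), 285--306.

\bibitem{MW04} R.~Melrose and J.~Wunsch, \emph{Propagation of singularities for
the wave equation on conic manifolds}, Invent. Math. \textbf{156} (2004),
235--299.

\bibitem{Sc25} D.~Schueth, \emph{Heat coefficients of surfaces with curved
conical singularities}, arXiv:2511.22255.

\bibitem{Su17a} A.~Suleymanova, \emph{Heat trace expansion on manifolds with
conic singularities}, arXiv:1701.01874.

\bibitem{Su17b} A.~Suleymanova, \emph{On the spectral geometry of manifolds
with conic singularities}, arXiv:1710.05355.

\bibitem{Ta73} S.~Tanno, \emph{Eigenvalues of the Laplacian of Riemannian
manifolds}, T\^ohoku Math. J. \textbf{25} (1973), 391--403.

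\end{thebibliography}
\end{document}
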